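# A short proof of the Du–Fu theorem on the Lusztig form of quantum affine $\mathfrak{gl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Fu proved that the natural $\mathbb Z[v^{\pm1}]$-lattice in the double Ringel–Hall algebra of a cyclic quiver is a Hopf subalgebra, and they identified its image in the product of the affine quantum Schur algebras. We derive the subalgebra property and the identification from one count of sublattices and Newton interpolation, and then check the Hopf property directly. No multiplication formula, generating set or monomial basis is needed.

## 1. The theorem

### 1.1. Notation

Fix $n\ge2$ and put $\mathcal Z=\mathbb Z[v,v^{-1}]$. Coordinates of vectors in $\mathbb Z^n$ are indexed modulo $n$.

Let $\Theta$ be the set of matrices $A=(a_{ij})_{i,j\in\mathbb Z}$ over $\mathbb N$ with $a_{i+n,j+n}=a_{ij}$ and with finitely many nonzero entries in each row. Write $\operatorname{ro}A,\operatorname{co}A\in\mathbb N^n$ for the row and column sums, and put
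$$\sigma(A)=\sum_{1\le i\le n,\ j}a_{ij},\qquad |A|=\sum_{1\le i\le n,\ j}|i-j|\,a_{ij},\qquad d_A=\sum_{\substack{1\le i\le n\\ i\ge k,\ j<l}}a_{ij}a_{kl}.$$
Let $\Theta^\pm\subset\Theta$ consist of the matrices with zero diagonal, and $\Theta^+$ of the strictly upper triangular ones. Each element of $\Theta^\pm$ is uniquely $A+{}^tB$ with $A,B\in\Theta^+$. We abbreviate $C+\operatorname{diag}\mu$ to $C+\mu$.

The nilpotent representations of the cyclic quiver with arrows $i\to i+1$ $(i\in\mathbb Z/n)$ are classified by $\Theta^+$. The representation attached to $A$ is $M(A)=\bigoplus_{1\le i\le n,\,j>i}a_{ij}M^{i,j}$, where $M^{i,j}$ is uniserial of length $j-i$ with top at $i$. Thus $\dim M(A)=|A|$.

Let $\mathbf D$ be the double Ringel–Hall algebra of this quiver over $\mathbb Q(v)$. It is the quantum loop algebra of $\mathfrak{gl}_n$ [DDF, Ch. 2]. It has a basis $u_A^+K^{\mathbf j}u_B^-$, where $A,B\in\Theta^+$, $\mathbf j\in\mathbb Z^n$ and $u_0^\pm=1$. The $\mathcal Z$-spans $D^\pm$ of the $u_A^\pm$ are subalgebras, namely the generic Hall algebra and its opposite. Let $R$ be the $\mathcal Z$-algebra generated by the $K_i^{\pm1}$ and the elements
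$$\begin{bmatrix}K_i;0\\ m\end{bmatrix}=\prod_{s=1}^m\frac{K_iv^{1-s}-K_i^{-1}v^{s-1}}{v^s-v^{-s}}\qquad(m\ge0).$$
The candidate for the Lusztig form is the $\mathcal Z$-module
$$D=D^+R\,D^-.$$

The affine quantum Schur algebra $\mathcal S_r$ has a $\mathcal Z$-basis $\{e_A:A\in\Theta,\ \sigma(A)=r\}$. Its product is recalled in §2. We write elements of $\mathbf S=\prod_{r\ge0}\mathbb Q(v)\otimes\mathcal S_r$ as formal sums. For $\lambda\in\mathbb N^n$ and $\mu\in\mathbb Z^n$, the Gaussian binomials are
$$b_\lambda(\mu)=\prod_{i=1}^n\prod_{s=1}^{\lambda_i}\frac{v^{2(\mu_i-s+1)}-1}{v^{2s}-1}\in\mathcal Z,\qquad \begin{bmatrix}\mu\\ \lambda\end{bmatrix}=v^{\lambda\cdot(\lambda-\mu)}\,b_\lambda(\mu).$$
Let $\mathcal V\subset\mathbf S$ be the $\mathcal Z$-span of the elements
$$C(\mathbf j,\lambda)=\sum_{\mu\in\mathbb N^n}v^{\mathbf j\cdot\mu}\begin{bmatrix}\mu\\ \lambda\end{bmatrix}v^{-d_{C+\mu}}e_{C+\mu}\qquad(C\in\Theta^\pm,\ \mathbf j\in\mathbb Z^n,\ \lambda\in\mathbb N^n).$$
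By [DDF, 3.6.3] there is a $\mathbb Q(v)$-algebra homomorphism $\zeta=(\zeta_r)_r:\mathbf D\to\mathbf S$ with
$$\zeta(K^{\mathbf j})=0(\mathbf j,0),\qquad \zeta(u_A^+)=v^{c_A}A(0,0),\qquad \zeta(u_A^-)=v^{c_A}({}^tA)(0,0),\tag{1}$$
where $c_A=|A|-\dim\operatorname{End}M(A)$.

**Theorem** (Du–Fu [DF2, Theorems 5.6 and 5.8]).

1. *The map $\zeta$ is injective and $\zeta(D)=\mathcal V$. In particular, $\zeta^{-1}(\mathcal V)=D$.*
2. *$D$ is a $\mathcal Z$-subalgebra of $\mathbf D$, isomorphic to $\mathcal V$.*
3. *$\zeta_r(D)=\mathcal S_r$ for all $r\ge0$.*
4. *$D$ is a Hopf subalgebra of $\mathbf D$ over $\mathcal Z$.*

### 1.2. Previous work

The subalgebra property was conjectured by Deng, Du and Fu [DDF, 3.8.6]. Fu [Fu] proved its analogues for the idempotented algebra and for $v=1$, by pulling integrality back from the Schur algebras. He also pointed out why this does not settle the conjecture: $K_1(K_2-1)/(v-1)$ is integral at every weight but does not lie in $D$.

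The only proof of the theorem that I know of is that of Du and Fu, to which recent work such as [FH] still refers. It follows the strategy of Beilinson, Lusztig and MacPherson [BLM], and it combines five ingredients:

* explicit formulas in $\mathcal S_r$ for multiplication by semisimple generators, obtained by double coset computations [DF1, §3];
* the realisation of $\mathbf D$ inside $\mathbf S$ over $\mathbb Q(v)$ [DF1, Theorem 4.4];
* three further multiplication formulas for the $C(\mathbf j,\lambda)$ [DF2, Proposition 4.2];
* monomial bases of the Hall algebra, built from generic extensions [DDX];
* the triangular relation [DDF, 3.7.7].

### 1.3. What is new

The proof below uses none of these five results. The new step is the observation that the coefficient of $e_{C+\mu}$ in the relevant products counts maps from a free module of graded rank $\mu$ to modules of bounded length. It is therefore a polynomial in the $v^{2\mu_i}$, and it never has to be computed. A $\mathcal Z$-valued polynomial in these *even* powers automatically lies in $R$, which removes Fu's obstruction.

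For parts 1–3 we quote only the setting of §1.1 and the classical lattice description of $\mathcal S_r$. About $\zeta$, which is needed to state the theorem, we use only (1). Its injectivity and its image are determined here, so the rational realisation theorem is reproved along the way. Part 4 also uses standard facts recalled in §6. We do not reprove the explicit multiplication formulas, or the results on modified forms and canonical bases in [DF2, §§6–8].

Two ideas are borrowed. Jensen and Su [JS, §§2, 4] view pairs of flags in finite type $A$ as pairs of projective modules, split off their common summand, and obtain leading terms for fixed $r$ in the way we do. Lemma 1 is a form of the interpolation argument for quantum integer-valued polynomials in Harman–Hopkins [HH, §1].

## 2. The lattice description of $\mathcal S_r$

Let $q$ be a prime power. Grade $O=\mathbb F_q[[t]]$ and $F=\mathbb F_q((t))$ by $\mathbb Z/n$, with $\deg t=1$. All modules and submodules are graded, and homomorphisms have degree zero. Finite-dimensional $O$-modules are exactly the nilpotent representations of the cyclic quiver.

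Let $W$ be the graded $F$-space of dimension $r$, which is unique up to isomorphism. A *lattice* is the $O$-span of a homogeneous basis of $W$. A submodule of finite codimension in a lattice is again a lattice.

A pair of lattices $(L,L')$ has *position* $A$ if $L$ has a homogeneous basis $w_1,\dots,w_r$ such that $L'$ has a basis $t^{\ell_1}w_1,\dots,t^{\ell_r}w_r$, and
$$a_{ij}=\#\{s:\deg w_s\equiv i \pmod n,\ \ \ell_s=j-i\}.$$
Every pair has a unique position, and the product of $\mathcal S_r$ is as follows.

> Let $(L,L')$ be any pair in position $C$. At $v=\sqrt q$, the coefficient of $e_C$ in $e_Ae_B$ is the number of lattices $N$ such that $(L,N)$ has position $A$ and $(N,L')$ has position $B$.

This is the definition in [L2, §1]. It agrees with the Hecke algebra definition by [VV, Proposition 7.4]; see also [DDF, Ch. 3].

These sources use chains $L_{(i)}\subset L_{(i+1)}$ of $\mathbb F_q[[t^n]]$-lattices in $W_0$ with $L_{(i-n)}=t^nL_{(i)}$. Such a chain corresponds to the lattice $\bigoplus_{i=1}^n t^iL_{(i)}$. In a basis adapted to two chains, a vector $x$ that enters them at steps $i$ and $j$ gives $w=t^ix$ and $\ell=j-i$.

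Suppose $(L,L')$ has position $A+{}^tB+\mu$ with $A,B\in\Theta^+$. The basis $w_s$ shows that
$$L/(L\cap L')\cong M(A),\qquad L'/(L\cap L')\cong M(B).\tag{2}$$

## 3. Interpolation

**Lemma 1.** *Let $f:\mathbb N^n\to\mathcal Z$ and $m\ge0$. Suppose that for every prime power $q$, the function $f|_{v=\sqrt q}$ is a real polynomial in $q^{\mu_1},\dots,q^{\mu_n}$ of degree at most $m$ in each variable. Then $f$ is a $\mathcal Z$-linear combination of the $b_\lambda$.*

*Proof.* For $\mu\in\mathbb N^n$ we have $b_\lambda(\mu)=0$ unless $\lambda\le\mu$ coordinatewise, and $b_\lambda(\lambda)=1$. So the matrix $(b_\lambda(\mu))$ indexed by the box $\{0,\dots,m\}^n$ is unitriangular over $\mathcal Z$. Hence some $\mathcal Z$-combination $f'$ of these $b_\lambda$ agrees with $f$ on the box.

At $v=\sqrt q$, both $f$ and $f'$ are polynomials of degree at most $m$ in each $q^{\mu_i}$. They agree on the box, so they agree everywhere. For each $\mu$, the Laurent polynomial $f(\mu)-f'(\mu)$ thus has infinitely many zeros, and it vanishes. ∎

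Regard Laurent polynomials in the $K_i$ as functions of $\mu$ by setting $K_i=v^{\mu_i}$. They are determined by their values on $\mathbb N^n$. Lemma 1 applies to the products $b_\lambda b_{\lambda'}$ and to the translates $\mu\mapsto b_\lambda(\mu+\nu)$ with $\nu\in\mathbb Z^n$. Moreover $\prod_i\left[{K_i;0\atop\lambda_i}\right]=v^{\lambda\cdot\lambda}K^{-\lambda}b_\lambda$. It follows that
$$R=\operatorname{span}_{\mathcal Z}\{K^{\mathbf j}b_\lambda\},\quad\text{and $R$ is stable under translations.}\tag{3}$$

For $C\in\Theta^\pm$ put
$$X_C=\sum_{\mu\in\mathbb N^n}e_{C+\mu}.$$
We identify $f\in R$ with $\zeta(f)=\sum_\mu f(\mu)e_{\operatorname{diag}\mu}$. Pairs in diagonal position are those of the form $(L,L)$, so
$$fX_C=\sum_\mu f(\mu+\operatorname{ro}C)\,e_{C+\mu},\qquad X_Cf=\sum_\mu f(\mu+\operatorname{co}C)\,e_{C+\mu}.$$
In particular, $X_C$ commutes with $K^{\mathbf j}$ up to a power of $v$. By (3),
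$$RX_C=X_CR=\Big\{\sum_\mu f(\mu)\,e_{C+\mu}:f\in R\Big\}.\tag{4}$$

No term of $d_A$ is a product of two diagonal entries. Hence $d_{C+\mu}$ is an affine function of $\mu$ with integer coefficients. Thus $\mu\mapsto v^{-d_{C+\mu}}$ is a *monomial* $v^aK^{\mathbf j}$, which is a unit of $R$. So $C(0,0)$ is a monomial times $X_C$, and (3) and (4) give
$$\mathcal V=\bigoplus_{C\in\Theta^\pm}RX_C,\quad\text{a free left $R$-module.}\tag{5}$$

## 4. The count

**Proposition 2.** *For $A,B\in\Theta^+$, both $X_AX_{{}^tB}$ and $X_{{}^tB}X_A$ belong to*
$$X_{A+{}^tB}+\sum_{C\in\Theta^\pm,\ |C|<|A|+|B|}RX_C.$$

*Proof.* Write $X_AX_{{}^tB}=\sum_{C,\mu}f_C(\mu)\,e_{C+\mu}$. Each $f_C(\mu)$ lies in $\mathcal Z$, because each $\mathcal S_r$ is a $\mathcal Z$-algebra. Fix $q$, and let $(L,L')$ have position $C+\mu$. By (2), the value of $f_C(\mu)$ at $v=\sqrt q$ is the number of submodules $N$ with
$$N\subset L\cap L',\qquad L/N\cong M(A),\qquad L'/N\cong M(B).\tag{6}$$

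*The leading term.* By (2), any such $N$ has codimension
$$m=\tfrac12\big(|A|+|B|-|C|\big)$$
in $L\cap L'$. So $f_C=0$ unless $m\in\mathbb N$, which leaves finitely many $C$. If $m=0$, the only candidate is $N=L\cap L'$. In that case (2) gives $f_C=1$ if $C=A+{}^tB$, and $f_C=0$ otherwise.

*The lower terms.* We show that $f_C\in R$. Fix a pair $(\Lambda,\Lambda')$ in position $C$ and put $J=\Lambda\cap\Lambda'$. Let $P$ be the free $O$-module with $\mu_i$ generators of degree $i$. We may take
$$L=\Lambda\oplus P,\qquad L'=\Lambda'\oplus P,\qquad\text{so that}\quad L\cap L'=J\oplus P.$$
Only $P$ depends on $\mu$.

Let $T$ run over representatives of the isomorphism classes of $m$-dimensional $O$-modules. A submodule $N\subset J\oplus P$ of codimension $m$ determines $T$, and it is the kernel of exactly $|\operatorname{Aut}T|$ surjections
$$(g,h):J\oplus P\longrightarrow T.$$
For such a surjection, the map
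$$\Lambda\oplus P\longrightarrow(\Lambda\oplus T)\big/\{(x,-g(x)):x\in J\},\qquad (y,p)\longmapsto(y,h(p)),$$
is onto and has kernel $N$. So the isomorphism class of $L/N$ depends only on $(T,g)$, and not on $P$ or $h$. The same holds for $L'/N$. Hence (6) says that $(T,g)$ belongs to a certain finite set $\mathcal G$, which is independent of $\mu$.

For fixed $(T,g)$, it remains to count the maps $h:P\to T$ with $g(J)+h(P)=T$. Let $Y$ be a submodule of $T$ containing $g(J)$. The number of $h$ with $g(J)+h(P)\subset Y$ is $|\operatorname{Hom}(P,Y)|=\prod_iq^{\mu_i\dim Y_i}$. Möbius inversion in the finite poset of these $Y$ gives
$$f_C(\mu)\big|_{v=\sqrt q}=\sum_{(T,g)\in\mathcal G}\ \sum_{g(J)\subset Y\subset T}\frac{\text{Möb}(Y,T)}{|\operatorname{Aut}T|}\ \prod_{i=1}^n\big(q^{\mu_i}\big)^{\dim Y_i}.$$
This is a polynomial of degree at most $m$ in the $q^{\mu_i}$. By Lemma 1, $f_C\in R$. In view of (4), this proves the claim for $X_AX_{{}^tB}$.

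*The other order.* Send a lattice $L$ to its dual $L^\vee=\{\phi\in W^*:\phi(L)\subset O\}$, where $W^*\cong W$ is the $F$-dual with its natural grading. This is a bijection on lattices. Passing to dual bases negates both $\deg w_s$ and $\ell_s$. So if $(L,L')$ has position $C=(c_{ij})$, then $(L^\vee,L'^\vee)$ has position $C^\vee=(c_{-i,-j})$.

Thus $e_C\mapsto e_{C^\vee}$ preserves the structure constants for every $q$, and it is an automorphism of $\mathbf S$. It sends $K_i$ to $K_{-i}$ and $X_C$ to $X_{C^\vee}$. It therefore preserves $R$ and $|C|$, and it exchanges upper and lower triangular matrices. Applying it to the claim just proved gives the claim for products in the other order. ∎

*Example.* Take $M(A)$ and $M(B)$ both simple at the vertex $i$. The only lower term has $C=0$, and (6) counts hyperplanes in $(P/tP)_i$. So $f_0(\mu)=(v^{2\mu_i}-1)/(v^2-1)$.

## 5. Proof of parts 1–3

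By (5), Proposition 2 and induction on $|C|$, each of the two families
$$\{X_AX_{{}^tB}\}_{A,B\in\Theta^+},\qquad\{X_{{}^tB}X_A\}_{A,B\in\Theta^+}$$
is a basis of the left $R$-module $\mathcal V$. By (1), $\zeta(u_A^+)$ is a monomial times $X_A$, and $\zeta(u_B^-)$ is a monomial times $X_{{}^tB}$. With (4), this gives
$$\zeta(D^+RD^-)=\mathcal V=\zeta(D^-RD^+).\tag{7}$$

**Part 1.** Up to a power of $v$, the element $\zeta(u_A^+K^{\mathbf j}u_B^-)$ equals $K^{\mathbf j+\mathbf j_0}X_AX_{{}^tB}$, where $\mathbf j_0$ depends only on $A$ and $B$. These elements are linearly independent over $\mathcal Z$, hence over $\mathbb Q(v)$. So $\zeta$ is injective, and $\zeta(D)=\mathcal V$ by (7).

**Part 2.** Injectivity and (7) give
$$D=D^+RD^-=D^-RD^+.$$
The first expression shows that $D^+D\subset D$, and the second that $D^-D\subset D$. Also $RD\subset D$, because $\mathcal V$ is an $R$-module. Hence $DD\subset D$, and $\zeta:D\to\mathcal V$ is an isomorphism of algebras.

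**Part 3.** Clearly $\mathcal V\subset\prod_r\mathcal S_r$. Let $C\in\Theta^\pm$ and $\lambda\in\mathbb N^n$ satisfy $\sigma(C+\lambda)=r$. Since $b_\lambda(\mu)=0$ unless $\mu\ge\lambda$, the $r$-th component of $\sum_\mu b_\lambda(\mu)e_{C+\mu}\in\mathcal V$ is $e_{C+\lambda}$. ∎

## 6. Proof of part 4

The ring $R$ is $\mathcal Z$-free [L1]. Hence so is $D$, and $D\otimes_{\mathcal Z}D$ embeds in $\mathbf D\otimes\mathbf D$. By part 2, it suffices to check that the coproduct $\Delta$, the counit $\varepsilon$ and the antipode $S$ send $R$ and the $u_C^\pm$ into $D\otimes D$, $\mathcal Z$ and $D$ respectively.

We recall the definition of the Hopf structure [DDF, §1.5]. The $K_i$ are group-like, and $\varepsilon(u_C^\pm)=\delta_{C,0}$. The element $\Delta(u_C^\pm)$ is a sum over $A,B\in\Theta^+$ with $|A|+|B|=|C|$. Its terms are
$$\kappa^C_{AB}\;u_B^\pm\otimes u_A^\pm,\qquad \kappa^C_{AB}=\frac{\mathfrak a_A\mathfrak a_B}{\mathfrak a_C}\,\varphi^C_{AB},$$
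up to a monomial in each factor and, depending on conventions, the order of the factors. Here $\varphi^C_{AB}\in\mathbb Z[v^2]$ is the Hall polynomial, and $\mathfrak a_C\in\mathbb Z[v^2]$ is the monic polynomial whose value at $v^2=q$ is $|\operatorname{Aut}M(C)|$.

*The ring $R$.* As functions,
$$(\Delta f)(\mu,\nu)=f(\mu+\nu),\qquad\varepsilon(f)=f(0),\qquad(Sf)(\mu)=f(-\mu).$$
So $\varepsilon(R)\subset\mathcal Z$. Lemma 1 in $2n$ variables gives $\Delta b_\lambda\in R\otimes R$. Lemma 1 applied to $v^{2\lambda\cdot\mu}b_\lambda(-\mu)$ gives $Sb_\lambda\in R$. By (3), this settles $R$.

*The coproduct of $u_C^\pm$.* We must show that $\kappa^C_{AB}\in\mathcal Z$. The number $c=\dim\operatorname{Hom}(M(A),M(B))$ does not depend on the field. By Riedtmann's formula [R], the value of $v^{2c}\kappa^C_{AB}$ at $v^2=q$ is the number of classes in $\operatorname{Ext}^1(M(A),M(B))$ with middle term $M(C)$. In particular it is an integer.

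Since $\mathfrak a_C$ is monic, we can write $v^{2c}\kappa^C_{AB}=p+\rho/\mathfrak a_C$ with $p,\rho\in\mathbb Z[v^2]$ and $\deg\rho<\deg\mathfrak a_C$. The values of $\rho/\mathfrak a_C$ at prime powers are integers tending to $0$. So $\rho=0$, as required.

*The antipode of $u_C^\pm$.* For $C\ne0$, apply the identity $\sum S(x_{(1)})x_{(2)}=\varepsilon(x)=0$ to $x=u_C^\pm$. One term is $S(u_C^\pm)$ multiplied on each side by a monomial. Every other term involves $S(u_{C'}^\pm)$ with $|C'|<|C|$, and so lies in $D$ by induction on $|C|$ and part 2. Hence $S(u_C^\pm)\in D$. ∎
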